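\documentclass[11pt]{article}
\usepackage{cite}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill\ensuremath{\Box}\par\medskip}

\newcommand{\aps}{\sqsubseteq}
\newcommand{\arc}[1]{\langle #1 \rangle}
\newcommand{\Match}{\textsc{Match}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\val}{\mathrm{val}}

\title{Simple Arc-Annotated Subsequence Matching in Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a nested arc-annotated string some pairs of characters are joined by arcs, which are arranged like matching parentheses. The nested arc-preserving subsequence problem asks whether one such string $Q$, of length $n$, can be turned into another one $P$, of length $m$, by removing characters together with their arcs. Bille and G{\o}rtz [Algorithmica 2012] solved the problem in $O(nm)$ time and $O(n+m)$ space by combining dynamic programming with a heavy-path decomposition and a bit-level compression of the table rows. We give a short, self-contained proof of the same bounds that needs neither the decomposition nor the compression. We observe that when the dynamic program is evaluated by plain recursion on a parse tree of $Q$, every node is queried at nondecreasing positions of $P$. Hence it is enough for each node to remember its most recent answer.
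\end{abstract}

\section{Introduction}
An \emph{arc-annotated string} $S$ consists of a sequence of characters, its \emph{bases}, and a set $A_S$ of \emph{arcs}. An arc is a pair $(l,r)$ of positions with $l<r$, called its left and right endpoint. The string is \emph{nested} if each position is an endpoint of at most one arc and there are no arcs $(l,r)$ and $(l',r')$ with $l<l'<r<r'$. Deleting a base also removes the arc attached to it, if there is one. We write $P \aps Q$, and call $P$ an \emph{arc-preserving subsequence} of $Q$, if some (possibly empty) set of deletions turns $Q$ into $P$. Deciding whether $P \aps Q$ for nested $P$ and $Q$ is the \emph{nested arc-preserving subsequence problem} (NAPS). It models the search for a structural motif in an RNA molecule, with arcs standing for bonds between bases.

Let $m$ be the length of $P$ and $n$ the length of $Q$. The problem is due to Gramm, Guo, and Niedermeier~\cite{GGN2006}, whose algorithm takes $O(nm)$ time and $O(nm)$ space. Their algorithm was studied further by Kida~\cite{Kida2006}, and Damaschke~\cite{Damaschke2006} obtained $O(m^2+n)$ time in a special case. Bille and G{\o}rtz~\cite{BG2012} brought the space down to $O(n+m)$ at no asymptotic cost in time.

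\subsection{Results}
As in~\cite{BG2012}, the model is a unit-cost RAM with words of $\Theta(\log n)$ bits, and space is counted in words. We give a new proof of the main theorem of that paper.

\begin{theorem}[Bille and G{\o}rtz~\cite{BG2012}]\label{thm:main}
For nested arc-annotated strings $P$ of length $m$ and $Q$ of length $n$, one can decide whether $P \aps Q$ in $O(nm)$ time and $O(n+m)$ space.
\end{theorem}

The algorithm is a single recursive procedure that keeps two integers per node of a parse tree of $Q$. It only compares and increments positions and tests bases for equality, and it never packs several values into a word. The proof relies on no outside results.

\subsection{Techniques}
The underlying dynamic program has a row of about $m$ entries for each of $O(n)$ substrings $X$ of $Q$. Entry $j$ of the row, which we call $F_X(j)$, tells how far $P$ can be matched into $X$ when starting from position $j$. Bille and G{\o}rtz compute whole rows. They schedule the rows by a heavy-path decomposition, so that only $O(\log n)$ of them are kept at any time. They then use the fact that each row is monotone to encode it in $O(m)$ bits.

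We keep the dynamic program, in a condensed form, and put monotonicity to a different use. We compute single entries on demand. A request for entry $j$ of a concatenation $XY$ leads to entry $j$ of $X$ and entry $F_X(j)$ of $Y$. A request for entry $j$ of an arc enclosing $X$ leads to entries $j$ and $j+1$ of $X$. In both cases, an increasing sequence of requests produces a nondecreasing sequence of requests to each part. So once a row has been asked for a new entry, its earlier entries are never needed again, and a cache of size one is as good as the whole row. This observation is our contribution, and it replaces both the scheduling and the encoding.

\subsection{Related Work}
The closest work is~\cite{BG2012}. Our recurrence and its monotonicity are reformulations of results from that paper, whose recurrence is in turn close to the one implicit in~\cite{GGN2006}. We give the correspondence at the end of Sec.~\ref{sec:recurrence}. For strings without arcs, matching the longest possible prefix of the pattern by recursion on a grammar for the text is folklore; see Tiskin~\cite{Tiskin2007}. Caching the results of a recursive function is the classical technique of memoization~\cite{Michie1968}.

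When every base is an endpoint of an arc, NAPS becomes ordered tree inclusion, which Kilpel\"ainen and Mannila~\cite{KM1995} solved in $O(nm)$ time and space by greedy left-to-right matching. For this special case Bille and G{\o}rtz~\cite{BG2011} achieved linear space, again with the help of heavy paths, and Chen and Chen~\cite{CC} have proposed a top-down linear-space algorithm.

\subsection{Outline}
Sec.~\ref{sec:preliminaries} fixes notation and builds the parse tree. Sec.~\ref{sec:recurrence} proves the recurrence. Sec.~\ref{sec:algorithm} evaluates it within the bounds of Theorem~\ref{thm:main}.

\section{Preliminaries and Notation}\label{sec:preliminaries}
All strings below are nested arc-annotated strings. We assume $1 \leq m \leq n$, as the other cases are trivial, and we store with each endpoint of an arc the position of the other endpoint. The $j$th base of $P$ is $P[j]$. For $1 \leq j \leq k \leq m+1$, the \emph{interval} $[j,k)$ consists of the positions $j, \ldots, k-1$, and $P[j,k)$ is what remains of $P$ after deleting all bases outside this interval.

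We write $\epsilon$ for the empty string and identify a base with the string of length one that it forms. The concatenation $XY$ has the arcs of $X$, the arcs of $Y$, and no others. For bases $a$ and $b$, the string $\arc{aXb}$ is $aXb$ with one more arc, joining its first and last positions. The relation $\aps$ is transitive, and its definition immediately gives two rules:
\begin{itemize}
\item[(A)] $S \aps XY$ iff $S = X'Y'$ for some $X' \aps X$ and $Y' \aps Y$.
\item[(B)] $S \aps \arc{aXb}$ iff $S \aps aX$, or $S \aps Xb$, or $S = \arc{aX'b}$ for some $X' \aps X$.
\end{itemize}
The alternatives in (B) correspond to deleting the last base, deleting the first base, and keeping both.

A \emph{parse tree} of $Q$ is an expression for $Q$ built with these operations. Thus each node is a \emph{leaf} $\epsilon$ or $a$, a \emph{concatenation node} $XY$ with children $X$ and $Y$, or an \emph{arc node} $\arc{aXb}$ with the single child $X$. We name nodes by the strings they represent, but nodes that represent equal strings remain distinct.

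To build a parse tree, scan $Q$ from left to right with a stack of trees that initially holds one leaf $\epsilon$. At a base $a$ with no arc, replace the top tree $Y$ by $Ya$. At a left endpoint, push a new leaf $\epsilon$. At the right endpoint of an arc with bases $a$ and $b$, pop the top tree $X$ and replace the next tree $Y$ by $Y\arc{aXb}$. Since $Q$ is nested, the scan ends with a single tree, which represents $Q$. The scan takes $O(n)$ time and creates at most $2n+1$ nodes.

\section{The Dynamic Programming Recurrence}\label{sec:recurrence}
We match $P$ from left to right, and may pause only when every arc that we have started is finished.

\begin{definition}
An interval is \emph{closed} if every arc of $P$ whose left endpoint lies in the interval also has its right endpoint there. The interval $[j,k)$ \emph{fits} a string $X$ if it is closed and $P[j,k) \aps X$. For $1 \leq j \leq m+1$, let $F_X(j)$ be the largest $k$ such that $[j,k)$ fits $X$.
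\end{definition}

The empty interval $[j,j)$ fits every string, so $F_X(j)$ exists and $j \leq F_X(j) \leq m+1$. Since $[1,m+1)$ is closed,
\[
P \aps Q \quad\text{iff}\quad F_Q(1) = m+1 .
\]
Note that a closed interval may contain the right endpoint of an arc without containing its left endpoint. In particular, every suffix of a closed interval is closed.

\begin{lemma}\label{lem:monotone}
For every string $X$, the function $F_X$ is nondecreasing.
\end{lemma}
\begin{proof}
Let $j \leq j'$ and $k = F_X(j)$. If $k \leq j'$, then $k \leq j' \leq F_X(j')$. Otherwise $[j',k)$ is a suffix of $[j,k)$, so it is closed and $P[j',k) \aps P[j,k) \aps X$. Again $k \leq F_X(j')$.
\end{proof}

The recurrence has one case for each kind of node.

\begin{lemma}\label{lem:recurrence}
Let $X$ and $Y$ be strings, let $a$ and $b$ be bases, and let $1 \leq j \leq m+1$.
\begin{itemize}
\item[(i)] $F_\epsilon(j) = j$. If $j \leq m$, $P[j] = a$, and $j$ is not the left endpoint of an arc of $P$, then $F_a(j) = j+1$. Otherwise $F_a(j) = j$.
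\item[(ii)] $F_{XY}(j) = F_Y(F_X(j))$.
\item[(iii)] $F_{\arc{aXb}}(j) = \max\{F_X(F_a(j)),\; F_b(F_X(j)),\; \phi\}$, where
\[
\phi = \begin{cases}
r+1 & \text{if $P$ has an arc $(j,r)$ with $P[j]=a$, $P[r]=b$, and $F_X(j+1) \geq r$,}\\
j & \text{otherwise.}
\end{cases}
\]
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is immediate from the definition.

For (ii), let $j \leq h \leq k$. The intervals $[j,h)$ and $[h,k)$ are both closed iff $[j,k)$ is closed and no arc of $P$ joins $[j,h)$ to $[h,k)$. The absence of such an arc means exactly that $P[j,k)$ is the concatenation of $P[j,h)$ and $P[h,k)$. By (A), therefore, $[j,k)$ fits $XY$ iff there is an $h$ such that $[j,h)$ fits $X$ and $[h,k)$ fits $Y$. Maximizing over $k$ and applying Lemma~\ref{lem:monotone} to $F_Y$ gives
\[
F_{XY}(j) = \max\{F_Y(h) \mid [j,h) \text{ fits } X\} = F_Y(F_X(j)).
\]

For (iii), rule (B) says that $[j,k)$ fits $\arc{aXb}$ iff it fits $aX$, or it fits $Xb$, or it is closed and $P[j,k) = \arc{aX'b}$ for some $X' \aps X$. By (ii), the largest $k$ in the first two alternatives is $F_X(F_a(j))$ and $F_b(F_X(j))$, respectively.

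The third alternative requires an arc $(j,r)$ of $P$ with $P[j]=a$ and $P[r]=b$, and it forces $k=r+1$. Suppose there is such an arc. Since $P$ is nested, the arc is unique, and both $[j,r+1)$ and $[j+1,r)$ are closed. So the alternative holds iff $P[j+1,r) \aps X$. This condition implies $F_X(j+1) \geq r$, because $[j+1,r)$ is closed. Conversely, $F_X(j+1) \geq r$ implies $P[j+1,r) \aps P[j+1,F_X(j+1)) \aps X$. Hence the third alternative occurs precisely in the first case of the definition of $\phi$, and then $k=\phi$. In the other case $\phi=j$ does not affect the maximum.
\end{proof}

\paragraph{Relation to the recurrence of Bille and G{\o}rtz}
If $X$ is the substring of $Q$ from position $i_1$ to position $i_2$, then $F_X(j)-1$ is the value $\gamma(j,m,i_1,i_2)$ of~\cite{BG2012}. Lemma~\ref{lem:monotone} is the property on which they base their compression. Lemma~\ref{lem:recurrence}(ii) corresponds to their Splitting Lemma and its corollary, and Lemma~\ref{lem:recurrence}(iii) merges cases (6)--(8) of their recurrence.

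\section{The Algorithm}\label{sec:algorithm}
We evaluate Lemma~\ref{lem:recurrence} recursively, letting each node remember only the last value that it computed.

\subsection{Recursion with One Stored Answer per Node}
Build the parse tree of $Q$ and give each node $Z$ two integer fields $\key(Z)$ and $\val(Z)$, both initially $0$. Call $\Match(Q,1)$ on the root, and report $P \aps Q$ iff the result is $m+1$.

\paragraph{Procedure $\textnormal{\Match}(Z,j)$.}
Here $Z$ is a node and $1 \leq j \leq m+1$.
\begin{enumerate}
\item If $j = m+1$, return $m+1$. If $j = \key(Z)$, return $\val(Z)$.
\item Compute $k$ according to the kind of node.
\begin{enumerate}
\item If $Z$ is a leaf, set $k := F_Z(j)$ by Lemma~\ref{lem:recurrence}(i).
\item If $Z$ is a concatenation node $XY$, set $h := \Match(X,j)$ and then $k := \Match(Y,h)$.
\item If $Z$ is an arc node $\arc{aXb}$, first call $\Match(X,j)$ and then $\Match(X,j+1)$. Using the two results as $F_X(j)$ and $F_X(j+1)$, set $k$ to the maximum in Lemma~\ref{lem:recurrence}(iii).
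\end{enumerate}
\item Set $\key(Z) := j$ and $\val(Z) := k$, and return $k$.
\end{enumerate}
Since $F_a(j) \in \{j,j+1\}$, step 2(c) has every value of $F_X$ that it needs, and it obtains the values of $F_a$ and $F_b$ directly from Lemma~\ref{lem:recurrence}(i). Thus a call takes constant time apart from its recursive calls, of which there are at most two.

\subsection{Analysis}
Every call $\Match(Z,j)$ returns $F_Z(j)$, by induction on the height of $Z$. Indeed, step~2 computes $F_Z(j)$ by Lemma~\ref{lem:recurrence}, and step~1 returns either $F_Z(m+1)=m+1$ or a value computed earlier in step~2 for the same $Z$ and $j$. The algorithm is therefore correct.

We refer to $j$ as the \emph{argument} of the call $\Match(Z,j)$, and say that the call is a \emph{miss} if it reaches step~2. The recursion only moves from a node to its children, so each call at a node ends before the next call at that node begins.

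\begin{lemma}\label{lem:order}
At every node, the arguments of successive calls are nondecreasing, and the arguments of successive misses are strictly increasing.
\end{lemma}
\begin{proof}
At any node the first claim implies the second: calls with the same argument are then consecutive, so all but possibly the first of them return in step~1.

We prove the first claim by induction on the depth. The root is called once. Suppose that the claim holds at $Z$, so that the misses at $Z$ have arguments $j_1 < j_2 < \cdots < j_t$. The children of $Z$ are called only by these misses. If $Z$ is a concatenation node $XY$, then $X$ receives the arguments $j_1, \ldots, j_t$, and $Y$ receives
\[
F_X(j_1) \leq F_X(j_2) \leq \cdots \leq F_X(j_t),
\]
where the inequalities hold by Lemma~\ref{lem:monotone}. If $Z$ is an arc node $\arc{aXb}$, then $X$ receives
\[
j_1 < j_1+1 \leq j_2 < j_2+1 \leq \cdots \leq j_t < j_t+1 .
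\]
So the claim holds at the children of $Z$.
\end{proof}

The argument of a miss lies in $\{1, \ldots, m\}$, so by Lemma~\ref{lem:order} each node has at most $m$ misses. Every call except the first is made by a miss, and a miss makes at most two calls. Hence there are at most $1+2m(2n+1)$ calls, and the running time is $O(nm)$.

The input takes $O(n+m)$ words. The parse tree with its fields takes $O(n)$ words, and so does the recursion stack, which holds at most one frame of constant size per node. The total space is $O(n+m)$. This proves Theorem~\ref{thm:main}.

\end{document}
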